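# Self-trapping without density gradients: exact dynamics of a thermal Bose gas in a 2D optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas released into an array of one-dimensional tubes expands across the array only after a delay. It has been proposed, with support from two-tube numerics, that correlations can suppress tunneling even without density gradients. We prove this for the full array in the nondegenerate limit, with axial expansion included and with no perturbation theory in the interaction or the tunneling. Starting from the interacting Gibbs state, we show that the many-body dynamics converges to a dual-unitary quantum circuit. This gives a closed formula for the transverse width of a broad cloud. The width grows more slowly than for an ideal gas at every repulsion, and the suppression vanishes in the mean-field limit. For many atoms per tube, the return to ballistic expansion follows a universal curve, on a time scale proportional to that number. We also prove that, at any finite repulsion, the time-averaged tunneling current per atom vanishes for every transverse initial state as the atom number grows. The degenerate regime of the original experiment is not covered.

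## I. INTRODUCTION

Interactions can stop a Bose gas from tunneling. In the usual form of macroscopic quantum self-trapping (MQST), a difference in density detunes neighboring wells. This effect follows from the Gross–Pitaevskii equation [1], and it has been seen in double wells and 1D lattices [2].

Reinhard *et al.* [3] observed something different in a 2D lattice of tubes. The gas expanded freely along the tubes, while its transverse expansion stayed suppressed until the density had dropped. Li *et al.* [4] showed that mean-field theory misses this behavior and that fitted random phases recover only part of it. They proposed a self-trapping mechanism based on quantum correlations, which needs no density gradient. Their evidence was a t-DMRG study of two lattice tubes without axial expansion.

Other work on tunnel-coupled tubes has used the truncated Wigner method [5], bosonization [6], and experiments and matrix-product-state simulations on coupled chains [7]. Kinetic equations have been obtained perturbatively for tubes coupled through their densities [8]. We know of no derivation of the transverse expansion from the many-body Hamiltonian at finite repulsion.

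In this paper we give such a derivation for a thermal, nondegenerate gas. We build on three earlier ideas.

- Sachdev and Damle treated dilute 1D gases through classical trajectories. Moca, Kormos and Zaránd added quantum gates acting on internal states [9]. We prove that a description of this kind is the limit of the tube Hamiltonian, with the tube label as the internal state.
- Bertini, Kos and Prosen computed two-point functions of dual-unitary circuits [10]. Kasim and Prosen extended this to qubits carried by random straight lines [11]. We observe that collisions in a tube array are dual-unitary, and we use their contraction.
- The one-atom equation that results is the dephasing model of Haken and Strobl, whose mean-square displacement is known [12]. Here it is derived for a closed system, with a computed rate.

The new results are the reduction from the Gibbs state (Theorem 1), the width of a finite cloud and its release time (Theorem 3 and its corollary), and self-trapping of arbitrary transverse states (Theorem 4).

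Section II recalls the ideal-gas and mean-field predictions. Section III defines the model and reduces it to a circuit. Section IV solves the circuit for weak gradients and describes the regimes of the expansion. Section V treats arbitrary states and compares with the experiment. Section VI concludes. The longer proofs are in the appendices.

## II. SELF-TRAPPING: AN OVERVIEW

Label the tubes by $r=(x,y)\in\mathbb Z^2$. Let $h$ be the one-atom hopping operator, with matrix element $-J$ between neighbors. Let $\sigma^2(t)$ be the mean of $x^2$ per atom. An ideal gas with no initial coherence between tubes obeys

$$\sigma^2(t)-\sigma^2(0)=2J^2t^2. \tag{1}$$

The coupled Gross–Pitaevskii equations have uniform solutions proportional to $e^{ik\cdot r}$. These carry a velocity $2J\sin k_x$ per atom at every interaction strength, because a uniform mean field detunes nothing.

This suggests two tests for self-trapping without gradients. The first is whether Eq. (1) fails for a cloud whose gradients tend to zero. The second is whether a uniform state can sustain a current. Theorems 3 and 4 settle both in the limit defined next.

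## III. A THERMAL GAS IN A 2D LATTICE

### A. Model

Let $\omega$ be the axial trap frequency, $T$ the temperature and $v_T=\sqrt{k_BT/m}$. We measure energy in $k_BT$, time in $1/\omega$ and axial length in $v_T/\omega$. Put $\varepsilon=\hbar\omega/k_BT$. After release, the bosons obey $i\varepsilon\partial_t\Psi=H\Psi$, with

$$H=H_0+\varepsilon K,\qquad H_0=\sum_j\frac{p_j^2}{2}+\varepsilon g\sum_{i<j}P_{ij}\,\delta(z_i-z_j),\qquad K=\sum_jh_j. \tag{2}$$

Here $p_j=-i\varepsilon\partial_{z_j}$, and $P_{ij}$ is the projector onto atoms $i$ and $j$ being in the same tube. The coupling is $g=g_{1D}/\hbar v_T\in(0,\infty]$, and $J$ is the tunneling energy in units of $\hbar\omega$. We also allow finite arrays, such as a torus or two tubes.

The initial state is the grand-canonical state of the trapped, interacting gas:

$$\rho_\varepsilon=\Xi^{-1}e^{-H_{\rm trap}},\qquad H_{\rm trap}=H+\sum_j\Big[\frac{z_j^2}{2}-\ln(\varepsilon\nu_{r_j})\Big]. \tag{3}$$

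The last term combines the chemical potential and the transverse trap. We assume $\nu_r>0$ and $\sum_r\nu_r(1+|\ln\nu_r|)<\infty$, and write $\bar N=\sum_r\nu_r$. A harmonic transverse trap gives

$$\nu_r=\nu\,e^{-|r|^2/2R^2}. \tag{4}$$

The nondegenerate limit is $\varepsilon\to0$ at fixed $g$, $J$, $\nu_r$ and $t$. In this limit $\nu_r$ is the mean initial number of atoms in tube $r$. The ratio of mean-field energy to tunneling energy is of order $g\nu/J$, and it is arbitrary.

### B. From the many-body equation to a circuit

Give each atom a phase-space point $\zeta_j=(z_j,v_j)$ and the straight worldline $z_j(t)=z_j+v_jt$. Its tube label remains quantum. The labels evolve under $K$, and whenever two lines cross we apply the gate

$$G_{ij}=S_{ij}^{P_{ij}},\qquad S_{ij}=S(|v_i-v_j|),\qquad S(u)=\frac{u-ig}{u+ig}. \tag{5}$$

For $g=\infty$ we set $S=-1$. Call the resulting unitary $U(t)$, and put $f(\zeta)=(2\pi)^{-1}e^{-|\zeta|^2/2}$.

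**Theorem 1.** *As $\varepsilon\to0$, the mean population of tube $r$ at time $t$, computed from Eqs. (2) and (3), converges to its value $N_r(t)$ in the circuit. In the circuit, the initial tubes and points $(r_j,\zeta_j)$ form a Poisson process of intensity $\nu_rf(\zeta)$.*

The proof is in Appendix A. Its dynamical part applies to any transverse state carried by separated wave packets, including coherent and entangled ones.

From now on we work with the limiting populations, and $\sigma^2(t)=\bar N^{-1}\sum_rx^2N_r(t)$.

## IV. BEYOND MEAN FIELD: AN EXACT SOLUTION

### A. Response of a uniform array

Define

$$\lambda(\zeta,t)=\int dv'\,f\big(z+(v-v')t,\,v'\big)\,|v-v'|\,\frac{4g^2}{g^2+(v-v')^2}. \tag{6}$$

This is the rate at which the line $\zeta$ meets lines of intensity $f$, weighted by $|1-S|^2$.

**Theorem 2.** *Take $M<\infty$ tubes with $\nu_r=\nu$. Add one atom at $\zeta$, with transverse density matrix $\varrho(0)$. The change in the mean one-body transverse density matrix of the whole gas is $\varrho(t)$, where*

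$$\dot\varrho=-i[h,\varrho]-\Gamma\,(\varrho-\operatorname{diag}\varrho),\qquad \Gamma=\nu\lambda(\zeta,t). \tag{7}$$

*Proof.* We follow the contraction of Refs. [10,11]. Condition on the worldlines and call the added atom $0$. Each other atom starts in the state $\mathbb 1/M$. Write the expectation of an observable of atom $k$ at time $t$ as a sum over a forward and a backward history of all tube labels.

Let $L$ be the straight line joining the start of worldline $0$ to the end of worldline $k$. Almost surely no worldline is parallel to $L$, except line $0$ when $k=0$. If $k\ne0$, then almost surely no crossing lies on $L$.

Among the gates off $L$, choose one at maximal axial distance from $L$. Each of its two worldlines has a half that leads away from $L$. That half contains no further gate. It ends either on the initial state $\mathbb 1/M$ or on a final trace.

Sum over the histories on these two halves. By unitarity of $e^{-ihs}$, the forward and backward labels of each atom must agree at the gate. The gate then contributes $S^P\bar S^P=1$ and can be deleted. Repeating this removes every gate off $L$.

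If $k\neq0$, no gate remains. Atom $k$ is therefore maximally mixed, as it is without the added atom.

If $k=0$, only the gates on line $0$ remain. Each partner arrives maximally mixed and is then traced out. Such a gate preserves the diagonal of $\varrho$ and multiplies its off-diagonal elements by

$$\frac{M-2+S+\bar S}{M}=1-\frac{|1-S|^2}{M}.$$

The partners form a Poisson process of intensity $M\nu f$. Averaging over it gives Eq. (7). ∎

The atoms do become entangled, and no molecular-chaos assumption was made. The derivative of a Poisson average with respect to its intensity is the mean effect of adding one point [13]. Equation (7), averaged over $\zeta$ with weight $f$, is therefore also the exact linear response to a density modulation.

Now consider Eq. (7) on $\mathbb Z^2$, starting at the origin, and put $W=\langle x^2\rangle$. The velocity $u=i[h,x]$ commutes with $h$, and $\{x,u\}$ is off-diagonal. Also, $u^2-2J^2$ is off-diagonal and commutes with $h$, so $\langle u^2\rangle=2J^2$ at all times. Hence $\ddot W+\Gamma\dot W=4J^2$, and

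$$W(\zeta,t;\nu)=4J^2\int_0^tdt_1\int_0^{t_1}dt_2\,\exp\Big[-\nu\int_{t_2}^{t_1}\lambda(\zeta,s)\,ds\Big]. \tag{8}$$

### B. Width of the released cloud

A finite cloud is not a small perturbation of a uniform one, since its density falls from $\nu$ to zero. Its width can nevertheless be computed.

**Theorem 3.** *For the profile (4) and any $g\in(0,\infty]$, $J$, $\nu$ and $t$, the limit $\Delta(t)=\lim_{R\to\infty}[\sigma^2(t)-\sigma^2(0)]$ exists and equals*

$$\Delta(t)=4J^2\int d\zeta\,f(\zeta)\int_0^tdt_1\int_0^{t_1}dt_2\;\mathcal E\Big(\nu\int_{t_2}^{t_1}\lambda(\zeta,s)\,ds\Big), \tag{9}$$

*where*

$$\mathcal E(a)=\int_0^1e^{-ay}\ln\frac1y\,dy=\frac1a\int_0^a\frac{1-e^{-s}}{s}\,ds .$$

The proof is in Appendix B. All transverse density gradients vanish as $R\to\infty$, and the formula has no adjustable parameter.

**Corollary.** *Let $t>0$ and $J>0$.*

1. *$\Delta(t)<2J^2t^2$ for every $g>0$. At fixed $g$ and $t$, $\Delta(t)\to0$ as $\nu\to\infty$.*
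2. *In the mean-field limit, $\nu\to\infty$ with $g\nu$ fixed, $\Delta(t)\to2J^2t^2$, however large $g\nu/J$ is.*
3. *At fixed $g$ and $\nu$, $\Delta(t)/2J^2t^2\to1$ as $t\to\infty$.*
4. *At fixed $g$, let $\nu\to\infty$ with $t=\nu\tau$. Then $\Delta(t)/2J^2t^2\to F(\tau)$, where*

$$F(\tau)=2\int d\zeta\,f(\zeta)\int_0^1ds_1\int_0^{s_1}ds_2\;\mathcal E\Big(\frac{\alpha(\zeta)}{\tau}\Big[\frac1{s_2}-\frac1{s_1}\Big]\Big), \tag{10}$$

*and $\alpha(\zeta)=4\int f(z',v)\,|z-z'|\,dz'$. The function $F$ is independent of $g$ and $J$. It increases strictly from $0$ to $1$.*

*Proof.* The function $\mathcal E$ decreases strictly from $1$ to $0$, and $\lambda>0$. This gives 1.

Equation (6) gives $\lambda\le Cg^2\ln(2+1/g)$. In the mean-field limit $\nu\lambda\to0$ uniformly, which gives 2.

Substituting $z'=z+(v-v')t$ in Eq. (6),

$$t^2\lambda=\int dz'\,f\Big(z',v+\frac{z-z'}t\Big)\,|z-z'|\,\frac{4g^2}{g^2+(z-z')^2/t^2}.$$

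This is at most $C(1+|z|)$, and it tends to $\alpha(\zeta)$ as $t\to\infty$. Dominated convergence gives 3 and 4. The monotonicity and limits of $F$ follow from those of $\mathcal E$. ∎

Statements 1 and 2 show that the suppression is present without gradients and is entirely a beyond-mean-field effect.

### C. General behavior: three regimes

For large $\nu$, the equation $\ddot W+\Gamma\dot W=4J^2$ has three regimes on each worldline.

- *Initial expansion.* While $\Gamma t\ll1$, collisions have had no effect and $W\simeq2J^2t^2$.
- *Self-trapping.* Later, $\dot W\simeq4J^2/\Gamma$, so more frequent collisions mean slower tunneling. For $1\ll t\ll\nu\alpha$ we have $\Gamma\simeq\nu\alpha/t^2$, and $W\simeq4J^2t^3/3\nu\alpha$.
- *Ballistic expansion.* For $t\gg\nu\alpha$, too few collisions remain and $W\simeq2J^2t^2$ again.

Equation (10) describes the last crossover for the whole cloud. In physical units the release time is of order $\nu/\omega$.

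The coupling drops out because the axial expansion sorts atoms by velocity. Late collisions are therefore slow, and they have $S\simeq-1$ for every $g>0$.

### D. Two coupled tubes

Take $M=2$ and $h=-J\sigma^x$, the two-tube geometry of Ref. [4], now with continuous and expanding tubes. Equation (7) gives, for the imbalance $m=\langle\sigma^z\rangle$ on a worldline,

$$\ddot m+\Gamma\dot m+4J^2m=0. \tag{11}$$

While $\Gamma$ is nearly constant, the oscillations are overdamped for $\Gamma>4J$. This threshold holds for an arbitrarily small imbalance, unlike that of mean-field MQST.

For $g=\infty$, Eq. (11) is exact at any imbalance, with $\nu=(\nu_1+\nu_2)/2$. Indeed, the gate then factorizes as $G_{ij}=-\sigma_i^z\sigma_j^z$. Each atom simply receives $\sigma^z$ kicks at the Poisson rate $2\nu\cdot\lambda/4$, and these damp its coherence at the rate $\nu\lambda$.

## V. BEYOND WEAK GRADIENTS

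### A. Self-trapping of every transverse state

Theorem 3 concerns broad clouds with no initial coherence between tubes. The next result needs neither assumption. For tubes $r\ne r'$, let $O_j=|r\rangle\langle r'|_j$ and $O_j(s)=U(s)^\dagger O_jU(s)$.

**Theorem 4.** *Let $0<g<\infty$, and fix $J$ and $t$. Take $N$ atoms whose points $\zeta_j$ are independent with density $f$. Then*

$$\Big\|\frac1N\sum_{j=1}^N\int_0^tO_j(s)\,ds\Big\|\longrightarrow0\qquad\text{in probability as }N\to\infty. \tag{12}$$

The proof is in Appendix C. It uses an exchange relation: the tunneling operators of two atoms commute only up to the phase $S_{ij}^2$ if the atoms collide between the two times. Since $S_{ij}^2\neq1$, the coherences of different velocity classes cannot add up.

The norm in Eq. (12) is the operator norm, so the result covers every initial transverse state. The current on a bond is $iJ\sum_j(O_j-O_j^\dagger)$, which gives two consequences.

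First, put all atoms in one Bloch state on a fixed torus. This state has no transverse density gradient, and in mean-field theory it carries a permanent current. By Eq. (12), its time-averaged current per atom tends to zero.

Second, take the cloud (4) with any fixed radius $R$, and let $\nu\to\infty$. Then

$$\sigma^2(t)-\sigma^2(0)\to0. \tag{13}$$

This follows from Eq. (12) by dominated convergence in Eq. (B1), using the bound (B3). The ideal gas gains $2J^2t^2$ in the same time, which can exceed $R^2$ by any factor.

### B. Discussion

Our results reproduce three qualitative features of Refs. [3,4]: expansion slower than in mean-field theory, suppression without gradients, and release caused by the axial expansion.

The correlations responsible here are created by collisions. A passing atom records which tube its partner occupies, and this destroys the coherence needed for tunneling. This differs from the energy-cost picture proposed in Ref. [4] for a cold gas.

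The limits of our results are as follows.

- We take $\varepsilon\to0$ before $R$ or $\nu$ grows, so the gas is nondegenerate. The experiment started from a condensate, and we make no quantitative claim about its data. In particular, our release time is independent of $J$, whereas the measured release occurred at a roughly constant ratio of density to $J$.
- Theorem 3 takes $R\to\infty$ at fixed time, so it describes changes that are small compared with $R^2$. Theorem 4 has no such restriction, but we give no rate for it.
- Theorem 2 needs each pair of worldlines to cross at most once. It does not apply if the axial trap is left on.

## VI. CONCLUSION

We have proved that a nondegenerate Bose gas in a 2D array of tubes self-traps without density gradients. The transverse width of a broad cloud is given by Eq. (9), and its release by the universal curve (10). At any finite repulsion, sufficiently many atoms suppress the time-averaged tunneling current of every transverse state. These predictions could be tested by releasing a thermal cloud into the lattice of Ref. [3]. An equally explicit theory for the degenerate gas is still lacking.

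## APPENDIX A: PROOF OF THEOREM 1

Fix a smooth, real, even, normalized function $\chi$ supported in $[-\frac12,\frac12]$. Put $w=\varepsilon^{1/3}$ and

$$\phi_\zeta(q)=w^{-1/2}\chi\Big(\frac{q-z}{w}\Big)e^{iv(q-z)/\varepsilon},\qquad \phi_{\zeta,t}(q)=e^{iv^2t/2\varepsilon}\,\phi_\zeta(q-vt).$$

The velocity spread of this packet is of order $\varepsilon/w=\varepsilon^{2/3}$.

Fix $\zeta_1,\dots,\zeta_N$ with distinct positions and distinct velocities. Define a map from tube labels to Fock space by

$$V_t|r_1,\dots,r_N\rangle=\prod_jb^\dagger(\phi_{\zeta_j,t}\otimes r_j)\,|0\rangle .$$

If $t$ is not a crossing time, $V_t$ is an isometry for small $\varepsilon$. It intertwines the tube populations, and it satisfies $KV_t=V_tK$.

**1. Decoupled tubes.** Let $Y_t=e^{-iH_0t/\varepsilon}V_0$, and let $D_t$ be the product of the gates up to time $t$. We claim that

$$Y_t-V_tD_t\to0\quad\text{strongly, if $t$ is not a crossing time.} \tag{A1}$$

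It suffices to check basis vectors. These factorize over tubes, so consider $n$ atoms in one tube, with $z_1<\dots<z_n$.

We use the propagator of Tracy and Widom [14]. For $q_1<\dots<q_n$ and $q'_1<\dots<q'_n$, it is

$$\sum_{\pi}\int\prod_j\frac{du_j}{2\pi\varepsilon}\;A_\pi(u)\,\exp\frac i\varepsilon\sum_j\Big(u_{\pi(j)}q_j-u_jq'_j-\frac{u_j^2t}2\Big).$$

The sum runs over permutations. The amplitude $A_\pi$ is the product of $S(u_k-u_l)$ over the pairs $k<l$ whose order is reversed by $\pi$. In particular $|A_\pi|=1$.

Let $\pi_0$ be the order of the worldlines at time $t$. Take the overlap of the evolved state with the product of the packets $\phi_{\zeta_j,t}$.

A term with $\pi\ne\pi_0$ is bounded by a product of integrals $\int|\hat\phi_{\zeta_i}||\hat\phi_{\zeta_j}|\le1$, at least one of which has $i\ne j$. It tends to zero, because the velocities are distinct.

The term $\pi=\pi_0$ equals

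$$\int du\;A_{\pi_0}(u)\prod_j|\hat\phi_{\zeta_j}(u_j)|^2\,e^{-i(u_j-v_j)^2t/2\varepsilon}.$$

Since $\varepsilon/w^2\to0$, this tends to $A_{\pi_0}(v)$, the product of $S_{ij}$ over the pairs that have crossed. Both states are unit vectors and the limit has modulus one, so Eq. (A1) follows.

**2. Tunneling.** Put $\tilde U(t)=D_t^\dagger U(t)$. It is continuous and obeys $i\partial_t\tilde U=D_t^\dagger KD_t\tilde U$. Duhamel's formula gives

$$e^{-iHt/\varepsilon}V_0-Y_t\tilde U(t)=-i\int_0^te^{-iH(t-s)/\varepsilon}\big[KY_s-Y_sD_s^\dagger KD_s\big]\tilde U(s)\,ds.$$

The bracket has norm at most $8JN$. It can be written as

$$K(Y_s-V_sD_s)-(Y_s-V_sD_s)D_s^\dagger KD_s,$$

so it tends strongly to zero for almost every $s$. Hence, if $t$ is not a crossing time,

$$e^{-iHt/\varepsilon}V_0-V_tU(t)\to0\quad\text{strongly.} \tag{A2}$$

**3. The Gibbs state.** Let $\xi$ denote a configuration $(r_j,\zeta_j)_{j\le N}$ with all $|z_i-z_j|>w$, and put $|\xi\rangle=V_0|r_1,\dots,r_N\rangle$. On such configurations use the measure

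$$d\xi=\sum_N\frac1{N!}\sum_{r_1,\dots,r_N}\prod_j\frac{d\zeta_j}{2\pi\varepsilon}.$$

The coherent-state resolution of the identity gives $\int|\xi\rangle\langle\xi|\,d\xi\le1$. Define

$$E(\xi)=\sum_j\Big[\frac{|\zeta_j|^2}2-\ln(\varepsilon\nu_{r_j})\Big],\qquad \tilde\rho=Z^{-1}\int e^{-E(\xi)}|\xi\rangle\langle\xi|\,d\xi,$$

with $Z=\int e^{-E}d\xi$. The weights are those of the Poisson process conditioned on separation, and $Z\to e^{\bar N}$.

Jensen's inequality for $s\ln s$, applied to each eigenvalue of $\tilde\rho$, gives the Berezin–Lieb bound [15]

$$\operatorname{tr}\tilde\rho\ln\tilde\rho\le-\ln Z-\mathbb E[E].$$

The packets have disjoint supports, so their interaction energy is zero. Their mean hopping energy is also zero. Thus

$$\langle\xi|H_{\rm trap}|\xi\rangle=E(\xi)+N\,O(w^2+\varepsilon^2/w^2).$$

The relative entropy therefore satisfies $S(\tilde\rho\|\rho_\varepsilon)\le\ln\Xi-\bar N+o(1)$.

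To bound $\Xi$, drop the repulsion and use $K\ge-4JN$. This leaves an ideal Bose gas with one-atom weights $e^{4\varepsilon J}\varepsilon\nu_re^{-\varepsilon(n+1/2)}$, $n\geq0$. Their sum tends to $\bar N$ and their maximum tends to zero. Hence $\ln\Xi\le\bar N+o(1)$.

Pinsker's inequality now gives $\|\tilde\rho-\rho_\varepsilon\|_1\to0$. The same bound on $\Xi$, with $\nu_r$ replaced by $e\nu_r$, shows that $\operatorname{tr}\rho_\varepsilon e^N$ stays bounded. This is also true for $\tilde\rho$.

We may therefore compute the populations in $\tilde\rho$. Equation (A2) and dominated convergence over the configurations finish the proof. ∎

## APPENDIX B: PROOF OF THEOREM 3

Let $b=(r,r+e_x)$ be a bond with midpoint coordinate $x_b$. Let $Q_b$ be the mean net number of atoms that cross it up to time $t$. The continuity equation gives

$$\bar N\,[\sigma^2(t)-\sigma^2(0)]=\sum_b2x_bQ_b. \tag{B1}$$

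Write $\bar W(\nu)=\int f\,W\,d\zeta$. We will show that, uniformly in $b$,

$$Q_b=-\tfrac12\bar W(\nu_r)\,\partial_x\nu_r+O\big(R^{-2}(\ln R)^C\big). \tag{B2}$$

We call an error *negligible* if it is smaller than every power of $1/R$. Constants may depend on $J$, $t$ and $\nu$.

**1. Each atom stays near its initial tube.** Let atom $j$ start in tube $s$. The weight $e^{|r_j-s|_1}$ commutes with every gate and with the hopping of the other atoms. Conjugating $h_j$ by it produces an anti-Hermitian part of norm at most $4J\sinh1<5J$. Hence

$$\|e^{|r_j-s|_1}\Psi(t)\|\le e^{5Jt},\qquad |Q_b|\le C\sum_s\nu_se^{-|s-r|_1}. \tag{B3}$$

The weighted estimate also holds with bonds removed and on a torus. For Eq. (7) it holds in the form $\operatorname{tr}(e^{2|r-s|_1}\varrho)\le e^{10Jt}$.

Put $d=\lceil(\ln R)^2\rceil$. Forbid each atom to leave the ball of radius $d$ around its initial tube. By Duhamel's formula, this changes the state by at most $CNe^{-d}$. The integrated current has norm at most $JtN$, and $\mathbb EN^2=O(R^4)$. The change in $Q_b$ is therefore negligible.

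**2. Only nearby atoms matter.** We use a chain-counting argument of Lieb–Robinson type [16]. In the restricted model, a gate is trivial unless its two atoms start within distance $2d$. The current on $b$ involves only atoms that start within distance $d+1$ of $r$.

Another atom can influence these only through a chain of distinct atoms. Successive atoms of the chain start within distance $2d$, and the successive crossing times decrease.

With negligible probability of failure, all atoms have $|\zeta_j|\le d$. The rate at which one such line is crossed by the atoms starting in one tube is then at most $Cd$. By the Mecke formula [13], the expected number of chains with $k$ links is at most

$$Cd^2\,\frac{(Cd^3)^k}{k!}.$$

For $k=d^4$ this is negligible. Outside that event, only atoms starting within distance $3d^5$ of $r$ matter.

Now put $\ell=d^6$. Close the square of side $2\ell+1$ centered at $r$ into a torus, and keep the same intensities $\nu_s$ on it. The same estimates apply there, with the same nearby atoms. Thus $Q_b$ equals its value on this torus, up to a negligible error.

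**3. Expansion in the intensities.** On the torus, $Q_b$ is the Poisson average of a quantity bounded by $JtN$. Its derivatives with respect to the $\nu_s$ are averages of the differences obtained by adding atoms [13]. All its second derivatives are therefore $O(\ell^2)$.

We have $\nu_s-\nu_r=(s-r)\cdot\nabla\nu_r+O(\ell^2/R^2)$ and $\sum_s|\nu_s-\nu_r|=O(\ell^3/R)$. Expand around the uniform value $\nu_r$, at which $Q_b=0$:

$$Q_b=\sum_sk_s\,(s-r)\cdot\nabla\nu_r+O(\ell^8/R^2).$$

By Theorem 2, $k_s$ is the integrated current through $b$ for Eq. (7) started at $s$, with intensity $\nu_r$ and averaged over $\zeta$. By step 1, we may evaluate it on $\mathbb Z^2$ and extend the sum to all $s$, with negligible error.

Translation invariance and the continuity equation give

$$\sum_sk_s=0,\qquad \sum_s2(x_b-x_s)k_s=\bar W(\nu_r).$$

The first sum is the mean displacement and the second is the mean-square displacement. The term in $\partial_y\nu_r$ vanishes by reflection symmetry. This proves Eq. (B2).

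**4. Summation.** By Eq. (B3), bonds with $|r|>R\ln R$ contribute negligibly to Eq. (B1). On the other bonds, the errors in Eq. (B2) add up to $O(R(\ln R)^C)$. This is small compared with $\bar N\sim2\pi\nu R^2$.

Put $\Phi(\nu)=\int_0^\nu\bar W(\nu')\,d\nu'$. Up to $o(R^2)$, the main term is

$$-\int x\,\partial_x\Phi(\nu_r)\,d^2r=\int\Phi(\nu_r)\,d^2r=2\pi R^2\int_0^\nu\bar W(\nu')\ln\frac{\nu}{\nu'}\,d\nu'.$$

Dividing by $\bar N$ and inserting Eq. (8) gives Eq. (9). ∎

## APPENDIX C: PROOF OF THEOREM 4

**1. Setup.** Fix $V>1$, $\delta\in(0,1)$ and $\eta\le\delta/10$. In the sum (12), keep only atoms with $|z_j|,|v_j|\le V$. The other atoms still take part in the dynamics. The omitted terms are bounded by $t$ times their fraction, which vanishes as $N\to\infty$ and then $V\to\infty$.

Sort the kept atoms into velocity bins $a$ of width $\eta$ and center $v_a$. Put $\ell_0=N^{-0.9}$, and consider dyadic scales $\ell\in[\ell_0,N^{-2/3}]$. Chernoff's bound and a union bound over a polynomial grid show that, with probability tending to one, the following both hold.

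- (E1) At all times in $[0,t]$, each interval of length $\ell_0$ contains at most $N\eta\ell_0$ atoms of any one bin.
- (E2) Each kept line is crossed at most $N^{0.4}$ times in any time interval of length $2N^{-2/3}$.

Assume both, and let $\Psi$ be any unit vector. Define a vector-valued measure on space-time by

$$\mu_a(dq\,ds)=\frac1N\sum_{j\in a}\delta\big(q-z_j(s)\big)\,O_j(s)\Psi\;dq\,ds,\qquad 0\le s\le t.$$

For a kernel $\kappa$ on $\mathbb R^2$, put $\kappa_\ell=\ell^{-2}\kappa(\cdot/\ell)$ and

$$B_{ab}(\kappa)=\frac1{N^2}\sum_{j\in a,\,i\in b}\int_0^t\!\!\int_0^t ds\,ds'\;\kappa\big(z_j(s)-z_i(s'),\,s-s'\big)\,\langle O_j(s)^\dagger O_i(s')\rangle_\Psi .$$

Define $B'_{ab}$ in the same way, with the two operators in the opposite order.

Suppose $\kappa\ge0$ is bounded and decays exponentially. By (E1), the same sum with kernel $\kappa_\ell$ and with the expectations replaced by $1$ is at most

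$$C_\kappa\,\eta^2, \tag{C1}$$

where $C_\kappa$ depends only on $\kappa$, $V$ and $t$.

**2. Exchange relation.** Put $Z_i=|r\rangle\langle r|_i-|r'\rangle\langle r'|_i$. Then

$$G_{ij}^\dagger O_j^\dagger G_{ij}=O_j^\dagger S_{ij}^{Z_i},\qquad S^{Z_i}O_i=S^2O_iS^{Z_i}.$$

Let $0<s-s'\le2\ell$. The gates alone evolve $O_j^\dagger$ over this interval into $O_j^\dagger\prod_kS_{jk}^{Z_k}$, where $k$ runs over the lines that cross line $j$.

By (E2), this operator involves at most $1+N^{0.4}$ atoms. By Duhamel's formula, including the hopping changes it by $O(\ell N^{0.4})=o(1)$ in norm. So, for $i\ne j$,

$$O_j(s)^\dagger O_i(s')=\theta\,O_i(s')O_j(s)^\dagger+o(1). \tag{C2}$$

Here $\theta=S_{ij}^2$ if lines $i$ and $j$ cross between $s'$ and $s$, and $\theta=1$ otherwise. They cross exactly when the slope $[z_j(s)-z_i(s')]/(s-s')$ lies between $v_i$ and $v_j$.

Take bins with $|v_a-v_b|\ge\delta$. Choose smooth, nonnegative, compactly supported kernels $\kappa^1,\kappa^2$ of integral one, supported at time differences in $(0,2)$, as follows.

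- On the support of $\kappa^1$, the slope is within $\delta/4$ of $(v_a+v_b)/2$. We use translates of one bump that depends only on $\delta$ and $V$.
- On the support of $\kappa^2$, the slope exceeds $V$.

Put $\theta_{ab}=S(|v_a-v_b|)^2$. Since $S$ is Lipschitz, Eqs. (C1) and (C2) give

$$B_{ab}(\kappa^1_\ell)=\theta_{ab}B'_{ab}(\kappa^1_\ell)+O(\eta^3)+o(1),\qquad B_{ab}(\kappa^2_\ell)=B'_{ab}(\kappa^2_\ell)+o(1). \tag{C3}$$

**3. Choice of scale.** Let $\gamma\geq0$ be a fixed smooth, even, compactly supported bump of integral one, and put $\kappa^0=\gamma*\gamma$. For $n=1,2$, the Fourier transform of $\kappa^n-\kappa^0$ is bounded by $C\min(|\xi|,|\xi|^{-4})$. Summing over the dyadic scales,

$$\sum_\ell\big|\hat\kappa^n(\ell\xi)-\hat\kappa^0(\ell\xi)\big|\le C\,(1+\ell_0^2|\xi|^2)^{-2}.$$

The function $(1+|\xi|^2)^{-2}$ is the Fourier transform of a bounded, positive, exponentially decaying kernel on $\mathbb R^2$. So Eq. (C1) bounds $\int(1+\ell_0^2|\xi|^2)^{-2}\|\hat\mu_a(\xi)\|^2d\xi$ uniformly in $N$. Plancherel's identity and the Cauchy–Schwarz inequality then give

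$$\sum_\ell\big|B_{ab}(\kappa^n_\ell)-B_{ab}(\kappa^0_\ell)\big|\le C.$$

The same holds for $B'$, with $O_j^\dagger$ in place of $O_j$ in the definition of $\mu_a$.

The number of scales is of order $\ln N$, while the number of bins is fixed. Hence there is one scale $\ell$ at which all these differences are $O(1/\ln N)$.

At this scale we may replace both kernels in Eq. (C3) by $\kappa^0_\ell$. This gives

$$|1-\theta_{ab}|\,|B_{ab}(\kappa^0_\ell)|\le C\eta^3+o(1).$$

Finally, $|1-S(u)^2|=4ug/(u^2+g^2)$ is bounded away from zero for $\delta\le u\le2V$. This is where $0<g<\infty$ is used.

**4. Summation.** There are $O(\eta^{-2})$ pairs of bins. Only $O(\delta\eta^{-2})$ of them have $|v_a-v_b|<\delta$, and for those we use Eq. (C1) with the fixed kernel $\kappa^0$. With $\mu=\sum_a\mu_a$, we obtain

$$\|\mu*\gamma_\ell\|_{L^2}^2=\sum_{a,b}B_{ab}(\kappa^0_\ell)\le C_V\,\delta+C_{V,\delta}\,\eta+o(1).$$

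The kept part of the operator in Eq. (12), applied to $\Psi$, is $\int d\mu=\int\mu*\gamma_\ell$. The integrand is supported in a region of area at most $C_V$. By Cauchy–Schwarz, the squared norm of this vector obeys a bound of the same form.

All estimates are uniform in $\Psi$. Letting $N\to\infty$, $\eta\to0$, $\delta\to0$ and $V\to\infty$, in that order, proves Eq. (12). ∎
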